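\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{LEM}{Lemma}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{CONJ}{Conjecture}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dim}{\mathrm{Dim}_H\,}
\newcommand{\elaw}{\stackrel{d}{=}}

\begin{document}

\title[Regular points of Burgers equation with positive jumps]
{A short proof that positive jumps lower the dimension of regular points
of the inviscid Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the initial velocity of the inviscid Burgers equation be an
$\alpha$-stable L\'evy process with positive jumps. T.~Simon proved that the
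Lagrangian regular points have Hausdorff dimension less than $1/\alpha$ if
$\alpha$ is close enough to $1$. We give a short and elementary proof, which
works for every $\alpha\in(1,2)$. It rests on the fact that the rarefaction
intervals opened by different jumps cannot overlap.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The inviscid Burgers equation
$$\partial_t u + u\,\partial_x u = 0,\qquad u(0,x)=X_x,$$
describes particles on the line which move freely until they collide, and
then stick together. Sinai \cite{Sinai} studied, for a Brownian initial
velocity, the size of the set of particles which have escaped all collisions.
We consider this question for stable initial velocities.

Let $Z$ be a strictly $\alpha$-stable L\'evy process with $\alpha\in(1,2]$,
so that $\{Z_{kt},\,t\ge0\}\elaw\{k^{1/\alpha}Z_t,\,t\ge0\}$ for all $k>0$.
On $(0,\infty)$ its L\'evy measure is $c_+z^{-1-\alpha}\dd z$, and $Z$ has
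positive jumps when $c_+>0$, which forces $\alpha<2$. Take an independent
copy $Z'$ of $Z$, and let $X$ be the right-continuous version of the process
equal to $Z_x$ for $x\ge0$ and to $-Z'_{-x}$ for $x\le0$. Put
$$Y_x=X_x+x\qquad\mbox{and}\qquad F(x)=\int_0^xY_u\,\dd u .$$
By scaling it is enough to look at time $1$, when the Hopf-Cole solution is
$u(1,x)=x-a(x)$, with $a(x)$ the largest minimizer of $a\mapsto F(a)-xa$. The
set of {\em Lagrangian regular points} is
$$\LL=\{a(x):\ x\in\R,\ a(x-)=a(x)\}.$$
It is contained in the set where $F$ touches its convex minorant,
$$\bar\LL=\Big\{a\in\R:\ \mbox{for some $v\in\R$,}\ \
\int_a^x(Y_u-v)\,\dd u\ge0\ \ \forall\,x\in\R\Big\},$$
since one can take $v=x$ at the point $a(x)$. The following was proposed in
\cite{JW}.

\begin{CONJ}[Janicki and Woyczynski]
Almost surely, $\Dim\LL=1/\alpha$.
\end{CONJ}

Bertoin \cite{Bertoin} proved it when $Z$ has no positive jumps. When there
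are positive jumps, Simon \cite[Theorem A]{Simon} showed that, for some
$\alpha_0>1$, one has $\Dim\LL<1/\alpha$ a.s.\ for all
$\alpha\in(1,\alpha_0)$. His proof, the only one we know of, uses an FKG
inequality for conditioned random walks, a limit theorem for the stable
process conditioned to stay positive, and the stable meander, with all
constants controlled as $\alpha\to1$. The proof given here needs none of
this, and it shows that $\alpha_0=2$ will do, whatever the skewness of $Z$.

\begin{THA}
If $\alpha\in(1,2)$ and $Z$ has positive jumps, then
$$\Dim\LL\ \le\ \Dim\bar\LL\ <\ 1/\alpha\qquad\mbox{a.s.}$$
\end{THA}

As in \cite{Simon}, we use the covering argument of Sinai \cite{Sinai} and of
Molchan and Khokhlov \cite{MK}, written out in Section 3. It reduces
Theorem~A to a persistence estimate for the integrated process
$$A_t=\int_0^tZ_u\,\dd u,\qquad t\ge0 .$$

\begin{THB}
If $\alpha\in(1,2)$ and $Z$ has positive jumps, there exist
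$s\in(\frac{\alpha-1}{2},\frac{\alpha}{2})$ and $C<\infty$ such that, for all
$\eps>0$,
\begin{equation}\label{B}
\Pb\big[\,\eps^{\alpha+1}+\eps t+t^2/2+A_t\ge0\ \ \forall\,t\in[0,1]\,\big]
\ \le\ C\eps^{s}.
\end{equation}
\end{THB}

The exponent $(\alpha-1)/2$ corresponds to the dimension $1/\alpha$, so the
point is to exceed it. In the absence of the parabola $t^2/2$, a bound with
this borderline exponent was obtained in \cite{Simon2}. The analogous bound
for integrated random walks is due to Dembo, Ding and Gao
\cite[Section 3.1]{DDG}, who add up the intervals of slopes at the vertices
of the convex hull; see also \cite{Molchan} for fractional Brownian data.
Still without the parabola, Profeta and Simon \cite{PS1} found the exact
exponent through Mellin transform computations. In \cite{PS2} they added a
power drift of the opposite sign, and left open the sign which occurs in
\eqref{B}. None of these results is used to prove Theorems A and B.

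Theorem B is proved in Section 2. We borrow the idea of \cite{DDG} and apply
it to the jumps of $X$. Because there are positive jumps at every scale, it
produces a convergent integral, and hence the borderline bound with a $o$ in
place of a $O$. An induction over scales, of the usual Lyapunov function
type, turns this small gain into a better exponent and absorbs the parabola
at the same time. In Section 4 we recover the second theorem of \cite{Simon}
from the same induction, and we comment on the value of the dimension.

Besides scaling and the independence and stationarity of increments, we need
two classical facts. The first is that $Z^*=\sup_{t\le1}|Z_t|$ has finite
moments of every order in $(0,\alpha)$, by Doob's inequality. The second is
Mecke's formula \cite[Theorem 4.1]{LP} for the Poisson process of the jumps
$\Delta_a=X_a-X_{a-}$: for every measurable $\Phi\ge0$,
\begin{multline}\label{Mecke}
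\E\bigg[\sum_{0<a<1,\ \Delta_a>0}
\Phi\big(a,\Delta_a,X-\Delta_a\Un_{[a,\infty)}\big)\bigg]\\
=\ c_+\int_0^1\dd a\int_0^\infty\E[\Phi(a,z,X)]\,\frac{\dd z}{z^{1+\alpha}}.
\end{multline}

\section{Proof of Theorem B}

Set $\sigma=(\alpha-1)/2$ and $S_t=\sup_{u\le t}Z_u$, and introduce
$$\EE_t=\{1+2u+A_u\ge0\ \ \forall\,u\in[0,t]\},\qquad
W_t=2+(t+1)^{1/\alpha}+S_t .$$
The positive jumps are used only in the next statement, which is proved at
the end of the section.

\begin{LEM}
As $t\to\infty$, one has $\Pb[\EE_t]=o(t^{-\sigma/\alpha})$.
\end{LEM}

\noindent
{\em Step 1: one good scale.} We claim that there exist $n\ge1$ and
$s\in(\sigma,\alpha/2)$ such that
\begin{equation}\label{scale}
\E\big[W_n^s\,\Un_{\EE_n}\big]\ \le\ 1 .
\end{equation}
The increment $S_{2t}-S_t$ is at most $\sup_{u\le t}(Z_{t+u}-Z_t)$, which is
independent of $\EE_t$ and has mean $t^{1/\alpha}\E[S_1]$. Since the events
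$\EE_t$ decrease, for $n=2^m$ we get
$$\E[W_n\Un_{\EE_n}]\ \le\ \big(2+(n+1)^{1/\alpha}\big)\Pb[\EE_n]
+\E[S_1]\Big(1+\sum_{k=0}^{m-1}2^{k/\alpha}\,\Pb[\EE_{2^k}]\Big).$$
By the lemma, and because $\sigma<1$, the right-hand side is
$o(n^{(1-\sigma)/\alpha})$. Now $W_n\ge n^{1/\alpha}$ gives
$W_n^\sigma\le n^{(\sigma-1)/\alpha}W_n$, so that
$\E[W_n^\sigma\Un_{\EE_n}]\to0$. Fix $n$ for which this expectation is less
than $1$. By dominated convergence it stays less than $1$ when $\sigma$ is
replaced by a slightly larger $s$. This proves \eqref{scale}.

\medskip
\noindent
{\em Step 2: induction over scales.} Write
$G_t^\eps=\eps^{\alpha+1}+\eps t+t^2/2+A_t$. The probability in \eqref{B} is
at most
$$Q(\eps)=\Pb\big[G^\eps_t\ge0\ \ \forall\,t\in[0,1-\eps^\alpha]\big],$$
where $Q(\eps)=1$ for $\eps\ge1$. Let $\eps_0=(n+1)^{-1/(\alpha-1)}$. We
first show that
\begin{equation}\label{rec}
Q(\eps)\ \le\ \E\big[Q(\eps W_n)\,\Un_{\EE_n}\big],\qquad 0<\eps\le\eps_0 .
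\end{equation}
The time $\tau=n\eps^\alpha$ satisfies $\tau\le\eps$ and
$\tau\le1-\eps^\alpha$. Define $\tilde\EE_n$ and $\tilde W_n$ from the copy
$\tilde Z_u=\eps^{-1}Z_{\eps^\alpha u}$ of $Z$, and put
$\eta=\eps\tilde W_n$. These depend only on $\{Z_t,\,t\le\tau\}$, and we have
$\eta\ge\eps$ and $\eta^\alpha\ge\eps^\alpha+\tau$.

For $t\le\tau$ one has $G^\eps_t\le\eps^{\alpha+1}+2\eps t+A_t$, so
$\tilde\EE_n$ occurs whenever $G^\eps\ge0$ on $[0,\tau]$. On the same
interval, the right derivative $\eps+t+Z_t$ of $G^\eps$ is at most
$2\eps+S_\tau\le\eta$. Hence
$G^\eps_\tau\le(\eps^\alpha+\tau)\eta\le\eta^{\alpha+1}$ and
$$G^\eps_{\tau+t}\ \le\ \eta^{\alpha+1}+\eta t+t^2/2
+\int_0^t(Z_{\tau+u}-Z_\tau)\,\dd u,\qquad t\ge0 .$$
The time left after $\tau$ is $1-\eps^\alpha-\tau\ge1-\eta^\alpha$. Given
$\{Z_t,\,t\le\tau\}$, the probability that $G^\eps\ge0$ on
$[\tau,1-\eps^\alpha]$ is therefore at most $Q(\eta)$, and \eqref{rec}
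follows.

We conclude that $Q(\eps)\le(\eps/\eps_0)^s$ for every $\eps>0$. Indeed, this
is trivial for $\eps\ge\eps_0$. Suppose that it holds for
$\eps\ge2^{-j}\eps_0$, and let $2^{-j-1}\eps_0\le\eps\le\eps_0$. Since
$W_n\ge2$, \eqref{rec} and \eqref{scale} give
$$Q(\eps)\ \le\ (\eps/\eps_0)^s\,\E\big[W_n^s\,\Un_{\EE_n}\big]
\ \le\ (\eps/\eps_0)^s .$$
Theorem B follows by induction on $j$.\qed

\bigskip
\noindent
{\bf Proof of the lemma.} Consider the non-decreasing function
$$q(y)=\Pb\big[yt+A_t\ge0\ \ \forall\,t\in[0,1]\big],\qquad y>0 .$$
Call $a\in(0,1)$ {\em good} if $\Delta_a>0$ and, for all $t\in(0,1]$,
$$\frac1t\int_{a-t}^aX_u\,\dd u\ \le\ X_{a-}+\frac{\Delta_a}3
\qquad\mbox{and}\qquad
\frac1t\int_a^{a+t}X_u\,\dd u\ \ge\ X_a-\frac{\Delta_a}3 .$$
Let $J_a=(X_{a-}+\Delta_a/3,\,X_a-\Delta_a/3)$ be the middle third of the
jump. If $a<b$ are both good, the mean value of $X$ on $[a,b]$ lies above
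$J_a$ and below $J_b$. The intervals $J_a$ attached to good points are thus
disjoint subsets of $[-Z^*,Z^*]$, whence
$$\sum_{a\ \mathrm{good}}\Delta_a\ \le\ 6Z^* .$$
In terms of the path $\omega=X-\Delta_a\Un_{[a,\infty)}$, a positive jump is
good when both $\int_0^t(\omega_a-\omega_{a-u})\,\dd u$ and
$\int_0^t(\omega_{a+u}-\omega_a)\,\dd u$ are at least $-t\Delta_a/3$ for all
$t\le1$. For a fixed $a$ and $\omega=X$, these two integrals are independent
copies of $A$. Therefore \eqref{Mecke} gives
$$c_+\int_0^\infty q(z/3)^2\,\frac{\dd z}{z^{\alpha}}
\ =\ \E\Big[\sum_{a\ \mathrm{good}}\Delta_a\Big]\ \le\ 6\,\E[Z^*]\ <\ \infty .$$
Since $c_+>0$, the integral over $[3y,6y]$ tends to $0$ with $y$. It is at
least $3y\,(6y)^{-\alpha}q(y)^2$, so that $q(y)=o(y^{\sigma})$ as $y\to0$.

Finally, choose $K$ such that $K+Z\ge2$ on $[0,1]$ with probability at least
$1/2$. On that event the function $u\mapsto Ku+A_u$ is non-negative on
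$[0,1]$, and its value and right derivative at $u=1$ are at least $2$. By the
independence of increments and scaling,
$$\tfrac12\,\Pb[\EE_t]\ \le\ \Pb\big[Ku+A_u\ge0\ \ \forall\,u\in[0,t]\big]
\ =\ q(Kt^{-1/\alpha})\ =\ o(t^{-\sigma/\alpha}).$$
This proves the lemma.\qed

\section{Proof of Theorem A}

We show that if \eqref{B} holds for some $s\in(0,\alpha/2)$, then
\begin{equation}\label{dim}
\Dim\bar\LL\ \le\ 1-2s/\alpha\qquad\mbox{a.s.}
\end{equation}
For $s>(\alpha-1)/2$ this bound is less than $1/\alpha$, as required.

Let $\delta\in(0,1]$ and
$$H=\delta^{1/\alpha}+2\sup_{t\le\delta}|Z_t|\ \elaw\
\delta^{1/\alpha}(1+2Z^*).$$
Then $\delta\le H^\alpha$, and the oscillation of $Y$ on $[0,\delta]$ is at
most $H$. Suppose that $a\in\bar\LL\cap(0,\delta]$, and let $v$ be as in the
definition of $\bar\LL$. Letting $x\to a$ from either side gives
$Y_{a-}\le v\le Y_a$, so that $|Y_u-v|\le H$ for all $u\in[0,\delta]$. Hence,
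for every $t\ge0$,
\begin{align*}
0\ \le\ \int_a^{\delta+t}(Y_u-v)\,\dd u\ &\le\ H^{\alpha+1}+Ht+t^2/2
+\int_0^t(Z_{\delta+u}-Z_\delta)\,\dd u,\\
0\ \le\ \int_{-t}^{a}(v-Y_u)\,\dd u\ &\le\ H^{\alpha+1}+Ht+t^2/2
+\int_0^tZ'_u\,\dd u .
\end{align*}
The integrals on the right are two copies of $A$, independent of each other
and of $H$. Conditioning on $H$ and applying \eqref{B} twice, we find
$$\Pb\big[\bar\LL\cap(0,\delta]\ne\emptyset\big]\ \le\ C^2\,\E[H^{2s}]
\ =\ C'\delta^{2s/\alpha},$$
where $C'=C^2\,\E[(1+2Z^*)^{2s}]$ is finite because $2s<\alpha$.

The law of $\bar\LL$ is invariant under translations, since $Y$ has
stationary increments and adding a constant to $Y$ does not change $\bar\LL$.
Let $N_m$ be the number of intervals $(j2^{-m},(j+1)2^{-m}]$, $0\le j<2^m$,
which meet $\bar\LL$. Then $\E[N_m]\le C'2^{m(1-2s/\alpha)}$. For
$d>1-2s/\alpha$ the series $\sum_m2^{-md}N_m$ has finite mean, so
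$2^{-md}N_m\to0$ and $\Dim(\bar\LL\cap(0,1])\le d$ a.s. Taking the union over
integer translates and letting $d$ decrease to $1-2s/\alpha$ gives
\eqref{dim}.\qed

\section{Two remarks}

\subsection{A bound uniform in $\alpha$}
Theorem B of \cite{Simon} is no longer needed for the dimension, but it also
follows from Step 2. In this paragraph $Z$ is strictly stable of any index
$\alpha\in(0,2]$, with $\rho=\Pb[Z_1>0]\in(0,1)$, and $T=\inf\{t>0:A_t=1\}$.
We prove the following statement, which contains that theorem:
{\em for every $\alpha_0>0$ there is $\kappa>0$, depending only on $\rho$ and
$\alpha_0$, such that $\Pb[T>t]=O(t^{-\kappa})$ whenever
$\alpha\ge\alpha_0$.}

Changing $Z$ into $-Z$ and $\rho$ into $1-\rho$, we have to bound the
probability that $A>-1$ on $[0,t]$. After a linear change of time we may use
the standard normalization
$$\varphi(\lambda)=\E[e^{i\lambda Z_1}]
=\exp\big(-|\lambda|^\alpha e^{-i\pi\alpha(\rho-1/2)\,\mathrm{sgn}\lambda}\big),$$
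where $\alpha$ ranges over the compact set
$[\alpha_0,1/\max(\rho,1-\rho)]$. The law of
$A_1=\int_0^1(1-u)\,\dd Z_u\elaw(\alpha+1)^{-1/\alpha}Z_1$ has full support,
has no atoms, and depends continuously on $\alpha$. Hence
$\Pb[\EE_1]\le\Pb[A_1\ge-3]\le1-c$ with $c>0$ independent of $\alpha$. Next,
the strong Markov property at the first passage above $x>0$ and the
truncation inequality for characteristic functions give
$$\rho\,\Pb[S_1>x]\ \le\ \Pb[Z_1\ge x]\ \le\
\frac x2\int_{-2/x}^{2/x}|1-\varphi(\lambda)|\,\dd\lambda\ \le\ 8x^{-\alpha}.$$
With $r=\alpha_0/2$ we get $\E[W_1^r]\le M$, where $M$ does not depend on
$\alpha$. By H\"older's inequality,
$$\E[W_1^s\Un_{\EE_1}]\ \le\ M^{s/r}(1-c)^{1-s/r}\ \le\ 1$$
for some $s\in(0,r)$ independent of $\alpha$. This is \eqref{scale} with
$n=1$. Now delete the term $t^2/2$ in Step 2. The condition $\tau\le\eps$
becomes unnecessary, and that step holds for every $\alpha$ with
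$\eps_0=2^{-1/\alpha}$. By scaling, for $t\ge2$,
$$\Pb\big[A_u>-1\ \ \forall\,u\in[0,t]\big]\ \le\ Q(t^{-1/\alpha})
\ \le\ (2/t)^{s/\alpha}\ \le\ (2/t)^{s/2},$$
and one can take $\kappa=s/2$.

\subsection{The value of the dimension}
Return to the assumptions of Theorem A, under which
$1-1/\alpha\le\rho<1/\alpha$. Our bound becomes explicit if the lemma is
replaced by the deeper Theorem A of \cite{PS1}. Applied to $-Z$, that theorem
states that for $x>0$ and $y\in\R$, as $t\to\infty$,
$$\Pb\big[x+yu+A_u>0\ \ \forall\,u\in[0,t]\big]\ \asymp\ t^{-\theta},
\qquad\theta=\frac{1-\rho}{1+\alpha\rho}.$$
So the conclusion of the lemma holds for every $\sigma\in(0,\alpha\theta)$.
Since $\alpha\theta<1$, Steps 1 and 2 then give \eqref{B} for every
$s\in(0,\alpha\theta)$, and \eqref{dim} yields
$$\Dim\LL\ \le\ \max\Big\{1-\frac{2(1-\rho)}{1+\alpha\rho},\,0\Big\}
\ <\ \rho\qquad\mbox{a.s.}$$
In particular the value $\Dim\LL=\rho$, proposed in Conjecture D of
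\cite{Simon}, is too large whenever $Z$ has positive jumps. We do not prove
any lower bound on the dimension.

\begin{thebibliography}{99}

\bibitem{Bertoin}
{\sc J.~Bertoin.} The inviscid Burgers equation with Brownian initial
velocity. {\em Commun. Math. Phys.} {\bf 193}, pp. 397-406, 1998.

\bibitem{DDG}
{\sc A.~Dembo, J.~Ding} and {\sc F.~Gao.} Persistence of iterated partial
sums. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 49}, pp. 873-884,
2013.

\bibitem{JW}
{\sc A.~W.~Janicki} and {\sc W.~A.~Woyczynski.} Hausdorff dimension of
regular points in stochastic Burgers flows with L\'evy $\alpha$-stable
initial data. {\em J. Stat. Phys.} {\bf 86}, pp. 277-299, 1997.

\bibitem{LP}
{\sc G.~Last} and {\sc M.~Penrose.} {\em Lectures on the Poisson Process.}
Cambridge University Press, Cambridge, 2017.

\bibitem{Molchan}
{\sc G.~Molchan.} The inviscid Burgers equation with fractional Brownian
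initial data: the dimension of regular Lagrangian points.
{\em J. Stat. Phys.} {\bf 167}, 2017. {\tt arXiv:1611.02521}

\bibitem{MK}
{\sc G.~Molchan} and {\sc A.~Khokhlov.} Small values of the maximum for the
integral of fractional Brownian motion. {\em J. Stat. Phys.} {\bf 114},
pp. 923-946, 2004.

\bibitem{PS1}
{\sc C.~Profeta} and {\sc T.~Simon.} Persistence of integrated stable
processes. {\em Probab. Theory Relat. Fields} {\bf 162}, pp. 463-485, 2015.

\bibitem{PS2}
{\sc C.~Profeta} and {\sc T.~Simon.} Cram\'er's estimate for stable processes
with power drift. {\em Electron. J. Probab.} {\bf 24}, 2019.
{\tt arXiv:1806.00745}

\bibitem{Simon2}
{\sc T.~Simon.} The lower tail problem for homogeneous functionals of stable
processes with no negative jumps. {\tt arXiv:math/0701653}, 2007.

\bibitem{Simon}
{\sc T.~Simon.} On the Hausdorff dimension of regular points of inviscid
Burgers equation with stable initial data. {\tt arXiv:math/0702260}, 2007.

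\bibitem{Sinai}
{\sc Ya.~G.~Sinai.} Statistics of shocks in solutions of inviscid Burgers
equation. {\em Commun. Math. Phys.} {\bf 148}, pp. 601-621, 1992.

\end{thebibliography}
\end{document}
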